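\documentclass[11pt]{article}
\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\diag}{\operatorname{diag}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\Large On the exact dependence rate in the functional CLT for Fourier transforms of stationary processes}

\bigskip

Abstract
\end{center}

Peligrad and Wu proved that the discrete Fourier transform of a regular, stationary and ergodic sequence in $\LL_2$ satisfies the CLT at almost every frequency. We show that the functional form of their theorem is false, even for an uncorrelated causal function of i.i.d.\ variables with normal marginals. We then determine exactly which rates of dependence restore it. The functional CLT holds at almost every frequency if
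\[
\sum_{k\geq3}\frac{\log\log k}{k\log k}\,\|\E(X_k|\F_0)\|_2^2<\infty .
\]
For every nonincreasing rate which makes this series diverge, there is a process obeying that rate for which tightness fails at almost every frequency. The rates previously known to be sufficient were powers of $\log k$. Applications are given to functions of linear processes and to strongly mixing sequences.

\section{Introduction and results}

The subject of this paper is the path traced by the discrete Fourier transform of a stationary sequence when the frequency is fixed and the sample grows. This path governs the periodogram as a function of the sample size, and hence any sequential procedure based on it. It is also the trajectory of a planar walk which turns by a fixed angle after each step. For its endpoint, a typical frequency has a strong regularizing effect: the CLT holds with no rate of decay of the dependence. We ask whether the same is true of the whole path. The answer is negative, and we find the precise rate which is needed. The proofs combine a martingale approximation depending on a parameter with tools from harmonic analysis.

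Let $(\xi_k)_{k\in\mathbb{Z}}$ be a stationary and ergodic Markov chain with a countably generated state space, marginal law $\pi$ and Markov operator $Q$. It is realized on its path space $(\Omega,\F,\PP)$, where the shift is denoted by $T$. Given a real function $f\in\LL_2(\pi)$ with $\int f\,d\pi=0$, we put
\begin{equation}
X_k=f(\xi_k),\qquad S_n(\theta)=\sum_{k=1}^ne^{ik\theta}X_k. \label{defX}
\end{equation}
The frequency $\theta$ belongs to $\TT=\mathbb{R}/2\pi\mathbb{Z}$, which carries the normalized Lebesgue measure $\lambda$. We write $\F_k=\sigma(\xi_j,\,j\leq k)$, $\E_k=\E(\cdot|\F_k)$ and $P_k=\E_k-\E_{k-1}$. The numbers
\[
\|Q^kf\|_2=\|\E_0X_k\|_2=\|\E_{-k}X_0\|_2
\]
are nonincreasing in $k$, and $(X_k)$ is called \emph{regular} if they tend to $0$.

The Markov language is no restriction, since the state $\xi_k$ may be the whole past of a stationary sequence. When $\xi_k=(\varepsilon_j,\,j\leq k)$ with $(\varepsilon_j)$ i.i.d., we call $(X_k)$ a \emph{causal Bernoulli shift}. Such a sequence is always regular.

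We say that the \emph{functional CLT holds at $\theta$} if $\sigma^2(\theta)=\lim_n\E|S_n(\theta)|^2/n$ exists and is finite, and
\begin{equation}
\frac{S_{[nt]}(\theta)}{\sqrt n}\Rightarrow\frac{\sigma(\theta)}{\sqrt2}\,\big(W_1(t)+iW_2(t)\big)\quad\text{under }\PP. \label{FCLT}
\end{equation}
Here $W_1,W_2$ are independent standard Brownian motions, $[x]$ is the integer part, and $\Rightarrow$ is weak convergence in the Skorohod space $D([0,1],\mathbb{C})$.

Wu (2005) obtained the CLT for $S_n(\theta)/\sqrt n$ at almost every $\theta$ when $\sum_k\|Q^kf\|_2^2/k<\infty$. Peligrad and Wu (2010) proved that regularity alone is enough, and that $\sigma^2(\theta)/2\pi$ is then the spectral density. Another proof is due to Cohen and Conze (2013). There are versions for chains started at a point (Barrera and Peligrad, 2016), for random fields (Peligrad and Zhang, 2019) and for random measures (Bj\"orklund, 2026).

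Less is known about the path. Under regularity, Peligrad and Wu (2010) proved an invariance principle with respect to $\lambda\times\PP$, that is, after averaging over the frequency. For fixed frequencies the closest results are those of Barrera (2018); the problem is also discussed, in quenched form, in Section 17.2 of Barrera (2016). He assumes either a generalized Hannan condition or the rotated Maxwell--Woodroofe condition $\sum_nn^{-3/2}\|\E_0S_n(\theta)\|_2<\infty$. The latter holds at almost every $\theta$ when $\|Q^kf\|_2=O((\log k)^{-1-\delta})$ for some $\delta>0$. The almost sure martingale approximations of Cuny et al.\ (2013) also use logarithmic rates. Barrera (2015, 2018) showed that regularity is not sufficient if the chain is started at a point. In that situation even the CLT can fail, which is impossible under $\PP$. As far as we know, it has remained open whether (\ref{FCLT}) holds at almost every frequency for every regular sequence.

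Our approach is taken from the proof of the quenched functional CLT in Barrera, Peligrad and Peligrad (2016). They approximate by a martingale which depends on a parameter, in such a way that the remainder is again the partial sum of a stationary sequence. A maximal inequality and Hopf's ergodic theorem control this remainder for almost every starting point, and the parameter is sent to infinity last. Here the frequency takes the role of the starting point, and the Hardy--Littlewood maximal theorem that of Hopf's theorem.

For a real or complex $Y\in\LL_2(\PP)$, denote
\begin{equation}
S_n(Y,\theta)=\sum_{k=1}^ne^{ik\theta}\,Y\circ T^k,\qquad
V_n(Y,\theta)=\frac1{\sqrt n}\Big\|\max_{1\leq k\leq n}|S_k(Y,\theta)|\Big\|_2. \label{defV}
\end{equation}
We begin with a general criterion. It is the analogue for Fourier transforms of Theorem 2 in Barrera, Peligrad and Peligrad (2016); see also Gordin and Peligrad (2011).

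\begin{theorem}
\label{criterion}Let $(X_k)$ be defined by (\ref{defX}), and let $\theta$ be such that $e^{-2i\theta}$ is not an eigenvalue of $T$. Assume that
\begin{equation}
\liminf_{l\to\infty}\,\limsup_{n\to\infty}V_n(\E_{-l}X_0,\theta)=0. \label{negl}
\end{equation}
Then there is an $\F_0$-measurable $D(\theta)\in\LL_2(\PP)$ with $\E_{-1}D(\theta)=0$ and
\begin{equation}
\lim_{n\to\infty}V_n(X_0-D(\theta),\theta)=0, \label{approx}
\end{equation}
and the functional CLT holds at $\theta$.
\end{theorem}

Our main results are the next two theorems.

\begin{theorem}
\label{sufficient}Let $(X_k)$ be defined by (\ref{defX}) and assume that
\begin{equation}
\sum_{k\geq3}\frac{\log\log k}{k\log k}\,\|Q^kf\|_2^2<\infty. \label{cond}
\end{equation}
Then (\ref{approx}) and the functional CLT hold at almost every $\theta$.
\end{theorem}

\begin{theorem}
\label{necessary}Let $(a_k)_{k\geq1}$ be a nonincreasing sequence of positive numbers with
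\begin{equation}
\sum_{k\geq3}\frac{\log\log k}{k\log k}\,a_k^2=\infty. \label{div}
\end{equation}
Then there is a causal Bernoulli shift $(X_k)$, with $X_0$ centered normal and $\|Q^kf\|_2\leq a_k$ for all $k\geq1$, such that for almost every $\theta$ the sequence
\[
n^{-1/2}\max_{1\leq k\leq n}|S_k(\theta)|,\qquad n\geq1,
\]
is not tight. In particular, the functional CLT fails at almost every $\theta$.
\end{theorem}

For example, the rate
\[
\|Q^kf\|_2=O\big((\log\log k)^{-1}(\log\log\log k)^{-\beta}\big)
\]
guarantees the functional CLT at almost every frequency if and only if $\beta>1/2$. The next theorem gives the true size of the maximum when only regularity is assumed.

\begin{theorem}
\label{growth}(i) If $(X_k)$ is regular, then for almost every $\theta$
\[
\Big\|\max_{1\leq k\leq n}|S_k(\theta)|\Big\|_2=o(\sqrt n\,\log\log n).
\]
(ii) Let $\delta_n>0$ and $\delta_n\to0$. There is a causal Bernoulli shift of uncorrelated standard normal variables such that, for almost every $\theta$, the sequence
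\[
\frac{\max_{1\leq k\leq n}|S_k(\theta)|}{\delta_n\sqrt n\,\log\log n},\qquad n\geq3,
\]
is not tight.
\end{theorem}

The choice $\delta_n=1/\log\log n$ gives a regular process with constant spectral density for which, at almost every frequency, the CLT holds and the functional CLT fails. So no smoothness of the spectral density can replace (\ref{cond}).

\begin{remark}
All these statements concern the observed transform $S_n(\theta)$. Quenched theorems are usually stated for $S_n(\theta)-\E_0S_n(\theta)$, which is a different problem. In our examples the large oscillations come from variables drawn at or before time $0$, and that centering would remove them.
\end{remark}

Condition (\ref{cond}) has an equivalent form in terms of projections. The weight which appears is the one in the Menshov--Kaczmarz theorem on Ces\`aro summability of orthogonal series.

\begin{corollary}
\label{proj}Assume that $(X_k)$ is regular and
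\begin{equation}
\sum_{k\geq3}(\log\log k)^2\,\|P_0X_k\|_2^2<\infty. \label{condproj}
\end{equation}
Then the functional CLT holds at almost every $\theta$. This applies to every centered Lipschitz function of a linear process $\sum_{j\geq0}\beta_j\varepsilon_{k-j}$, with centered i.i.d.\ innovations in $\LL_2$, for which $\sum_{j\geq3}\beta_j^2(\log\log j)^2<\infty$.
\end{corollary}

This includes the coefficients $\beta_j=j^{-1/2}/\log j$, which Peligrad and Wu (2010) used to show that their CLT goes beyond the condition of Wu (2005).

For the second application, let $\alpha_k$ be the supremum of $|\PP(A\cap B)-\PP(A)\PP(B)|$ over $A\in\F_0$ and $B\in\sigma(X_k)$. Let $\kappa(u)=\inf\{t\geq0:\PP(|X_0|>t)\leq u\}$.

\begin{corollary}
\label{mixing}The functional CLT holds at almost every $\theta$ if
\[
\sum_{k\geq3}\frac{\log\log k}{k\log k}\int_0^{\alpha_k}\kappa^2(u)\,du<\infty .
\]
For bounded variables it is enough that $\alpha_k=O((\log\log k)^{-2-\delta})$ for some $\delta>0$.
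\end{corollary}

Our construction leaves the following question unanswered.

\begin{question}
Can the functional CLT fail on a set of frequencies of positive measure for a bounded regular sequence, or for a strongly mixing sequence?
\end{question}

\section{Preliminary considerations}

The letters $C$ and $c$ stand for positive absolute constants, which may change from line to line. For fixed $n$ and $\theta$, the map $Y\mapsto V_n(Y,\theta)$ is a seminorm, and
\begin{equation}
V_n(Y,\theta)\leq\sqrt2\,V_{2^r}(Y,\theta)\quad\text{if }2^{r-1}<n\leq2^r. \label{dyadic}
\end{equation}
We shall work along the sequence
\[
k_m=2^{2^{2^m}},\qquad m\geq0.
\]
Comparison with an integral shows that the sum of $\log\log k/(k\log k)$ over $k_m<k\leq k_{m+1}$ lies between $c4^m$ and $C4^m$. Therefore, for a nonincreasing sequence $a_k\geq0$,
\begin{equation}
\sum_{k\geq3}\frac{\log\log k}{k\log k}\,a_k^2<\infty\quad\text{if and only if}\quad\sum_{m\geq0}4^ma_{k_m}^2<\infty. \label{condense}
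\end{equation}

We need three results from harmonic analysis. For $h\in\LL_2(\lambda)$, let $\Pi_kh$ be the orthogonal projection of $h$ on the closed span of $\{e^{ij\theta}:j\leq k\}$. The theorem of Carleson (1966) and Hunt (1968) gives
\begin{equation}
\int\sup_{k\geq1}|\Pi_kh|^2\,d\lambda\leq C\int|h|^2\,d\lambda. \label{CH}
\end{equation}
Applying this to $h=S_n(Y,\cdot)$ and taking expectations, we get
\begin{equation}
\int V_n(Y,\theta)^2\,\lambda(d\theta)\leq C\|Y\|_2^2\quad\text{for every }n. \label{onescale}
\end{equation}

Next, write $|x|$ for the distance from $x\in\TT$ to $0$. For $0<r\leq\pi$ let $\chi_r=(\pi/r)\mathbf{1}_{\{|x|\leq r\}}$. The maximal function of a finite positive measure $\nu$ is $\nu^*=\sup_r\chi_r*\nu$. A function $\phi\geq0$ is identified with the measure $\phi\,d\lambda$. The Hardy--Littlewood theorem states that
\begin{equation}
\lambda(\nu^*>t)\leq C\nu(\TT)/t,\qquad t>0. \label{HL}
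\end{equation}

\begin{lemma}
\label{fejer}Let $F_n(x)=n^{-1}|\sum_{k=1}^ne^{ikx}|^2$ be the Fej\'er kernel. Then $(F_n*\nu)^*\leq4\nu^*$ for every $n$.
\end{lemma}

\textbf{Proof of Lemma \ref{fejer}.} We have $F_n(x)\leq\min(n,\pi^2/(n|x|^2))$. This majorant is nonincreasing in $|x|$ and its $\lambda$-integral is at most $2$. It is thus a mixture of the kernels $\chi_{r'}$ with total mass at most $2$. It remains to note that $\chi_r*\chi_{r'}\leq2\chi_{\min(r+r',\pi)}$. $\square$

\bigskip

For $v\in\LL_1(\lambda)$ and an arc $I$, let $v_I$ be the mean of $v$ on $I$, and let $\osc(v,I)$ be the mean of $|v-v_I|$ on $I$. The dyadic arcs are those obtained from $[0,2\pi)$ by successive halving. The inequality of John and Nirenberg (1961), in its dyadic form, says that if $\osc(v,I)\leq s$ for all dyadic arcs, then $\lambda(|v-v_\TT|>us)\leq Ce^{-cu}$ for all $u>0$. We use a standard localized version.

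\begin{lemma}
\label{JN}Let $G\subset\TT$ be a Borel set. Assume that $\osc(v,I)\leq s$ for every dyadic arc $I$ which meets $G$. Then
\[
\lambda\big(G\cap\{|v-v_\TT|>us\}\big)\leq Ce^{-cu},\qquad u>0.
\]
\end{lemma}

\textbf{Proof of Lemma \ref{JN}.} Consider the maximal dyadic arcs disjoint from $G$. Let $\tilde v$ be obtained from $v$ by replacing it, on each of these arcs, by its mean there. Then $\tilde v=v$ on $G$ and $\tilde v_\TT=v_\TT$. If a dyadic arc $I$ misses $G$, then $\tilde v$ is constant on $I$. If $I$ meets $G$, it contains every maximal arc which it intersects, so $\tilde v_I=v_I$ and $\osc(\tilde v,I)\leq\osc(v,I)\leq s$. Now apply the John--Nirenberg inequality to $\tilde v$. $\square$

\bigskip

The following lemma shows that $V_n$ stops growing once $n$ exceeds the range of prediction.

\begin{lemma}
\label{blocks}Let $Y\in\LL_2(\PP)$ be $\F_0$-measurable, with $\E_{-l}Y=0$ for some $l\geq1$. Then $V_n(Y,\theta)\leq8V_l(Y,\theta)$ for all $n\geq l$ and all $\theta$.
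\end{lemma}

\textbf{Proof of Lemma \ref{blocks}.} Let $p=\lceil n/l\rceil$, so that $pl\leq2n$. For $1\leq j\leq p$ put $U_j=S_{jl}(Y,\theta)-S_{(j-1)l}(Y,\theta)$. This variable is $\F_{jl}$-measurable, $\E_{(j-2)l}U_j=0$, and $\|U_j\|_2\leq\sqrt l\,V_l(Y,\theta)$. So the $U_j$ with odd indices are martingale differences, and so are those with even indices. By Doob's inequality, the maximal partial sum of each family has norm at most $2\sqrt{pl}\,V_l(Y,\theta)$.

For the last, incomplete block we bound the square of a maximum over $p$ blocks by the sum of the $p$ squares. By stationarity this contributes at most $\sqrt{pl}\,V_l(Y,\theta)$. Hence $V_n(Y,\theta)\leq5\sqrt2\,V_l(Y,\theta)$. $\square$

\bigskip

Finally, we state the martingale functional CLT in complex notation. It is the two-dimensional case of Theorem 7.1.4 in Ethier and Kurtz (1986).

\begin{theorem}
\label{mart}Let $(z_j)_{j\geq1}$ be complex martingale differences. Assume that $n^{-1/2}\E\max_{j\leq n}|z_j|\to0$ and that, in probability,
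\[
\frac1n\sum_{j=1}^n|z_j|^2\to\sigma^2\quad\text{and}\quad\frac1n\sum_{j=1}^nz_j^2\to0,
\]
where $\sigma\geq0$ is a constant. Then $n^{-1/2}\sum_{j\leq[nt]}z_j\Rightarrow\sigma(W_1(t)+iW_2(t))/\sqrt2$.
\end{theorem}

\section{Proofs}

\textbf{Proof of Theorem \ref{criterion}.}

For $Y\in\LL_2(\PP)$ and $a>0$ we have $\E\max_{1\leq j\leq n}|Y\circ T^j|^2\leq a^2+n\E(|Y|^2\mathbf{1}_{\{|Y|>a\}})$. Hence
\begin{equation}
\Big\|\max_{1\leq j\leq n}|Y\circ T^j|\Big\|_2=o(\sqrt n). \label{maxterm}
\end{equation}
Fix an integer $l\geq1$. We use the splitting of $X_0$ found in Peligrad and Wu (2010). Put
\[
d_r=P_0X_r,\qquad D^l=\sum_{r=0}^{l-1}e^{ir\theta}d_r .
\]
Then $(S_n(D^l,\theta))_n$ is a martingale, and $X_0-\E_{-l}X_0=\sum_{r=0}^{l-1}d_r\circ T^{-r}$. Moreover,
\[
S_k(d_r\circ T^{-r},\theta)=e^{ir\theta}\sum_{j=1-r}^{k-r}e^{ij\theta}\,d_r\circ T^j ,
\]
which differs from $S_k(e^{ir\theta}d_r,\theta)$ by at most $2r$ terms. By (\ref{maxterm}), $V_n(X_0-\E_{-l}X_0-D^l,\theta)\to0$. Consequently
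\[
\epsilon_l:=\limsup_nV_n(X_0-D^l,\theta)=\limsup_nV_n(\E_{-l}X_0,\theta).
\]
By (\ref{negl}), $\epsilon_l\to0$ along a subsequence. The orthogonality of martingale differences gives $\|D^l-D^{l'}\|_2\leq V_n(D^l-D^{l'},\theta)$ for every $n$, and so $\|D^l-D^{l'}\|_2\leq\epsilon_l+\epsilon_{l'}$. Along the subsequence, $D^l$ therefore converges in $\LL_2$ to an $\F_0$-measurable $D$ with $\E_{-1}D=0$. By Doob's inequality,
\[
\limsup_nV_n(X_0-D,\theta)\leq\epsilon_l+2\|D^l-D\|_2 .
\]
This proves (\ref{approx}). In particular $\E|S_n(\theta)|^2/n\to\E|D|^2$.

We now check the conditions of Theorem \ref{mart} for $z_j=e^{ij\theta}D\circ T^j$ and $\sigma^2=\E|D|^2$. The first follows from (\ref{maxterm}) and the second from the ergodic theorem. For the third, the unitary operator $Y\mapsto e^{2i\theta}Y\circ T$ has no nonzero fixed vector, by the assumption on $\theta$. Its Ces\`aro averages tend strongly to $0$ on $\LL_2$, by von Neumann's theorem, and then on $\LL_1$, by density. We apply this to the square of $D$. Theorem \ref{mart} and (\ref{approx}) give (\ref{FCLT}). $\square$

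\bigskip

Inequality (\ref{onescale}) controls one value of $n$ at a time, and summing it over $N$ values costs a factor $\sqrt N$ in norm. To verify (\ref{negl}) we need the following exponential inequality, which reduces the cost to $\log N$. The essential point is that the set $G$ does not depend on $n$.

\begin{proposition}
\label{expo}Let $Y\in\LL_2(\PP)$ be real and let $s>0$. There is a Borel set $G\subset\TT$ with $\lambda(\TT\setminus G)\leq C\|Y\|_2^2/s^2$ such that, for all $n\geq1$ and $u>0$,
\begin{equation}
\lambda\big(\theta\in G:\ V_n(Y,\theta)>us\big)\leq Ce^{-c_0u}. \label{expineq}
\end{equation}
Here $c_0>0$ is an absolute constant.
\end{proposition}

An inequality of this form for the conjugate function is due to Hunt (1972). In the proof we treat the maximal partial sum as a vector-valued singular integral, an idea of Rubio de Francia, Ruiz and Torrea (1986).

\bigskip

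\textbf{Proof.} Let $\nu$ be the spectral measure of $Y$, defined by $\E(Y\cdot Y\circ T^k)=\int e^{-iky}\nu(dy)$. Its mass is $\|Y\|_2^2$. We take
\[
G=\{\nu^*\leq s^2\},
\]
and (\ref{HL}) gives the bound for $\lambda(\TT\setminus G)$. We may assume that $G$ is not empty. Since $\nu^*\geq\nu(\TT)$, we then have $\|Y\|_2\leq s$.

Fix $n$ and put $h=n^{-1/2}S_n(Y,\cdot)$ and $\phi(\theta)=\E|h(\theta)|^2$. Then $\phi=F_n*\nu$, so by Lemma \ref{fejer}
\begin{equation}
\phi^*\leq4s^2\quad\text{on }G. \label{phistar}
\end{equation}
For a random function $g$ on $\TT$ write
\[
v_g(\theta)=\Big\|\max_{1\leq k\leq n}|\Pi_kg(\theta)|\Big\|_2 .
\]
Thus $v_h=V_n(Y,\cdot)$. Every $g$ used below is a finite linear combination of deterministic functions with random coefficients, so the exceptional null sets of frequencies can be taken nonrandom.

Let $I$ be a dyadic arc of length $\ell$ which contains a point $\theta_0\in G$. We claim that
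\begin{equation}
\osc(v_h,I)\leq Cs. \label{claim}
\end{equation}
Let $I'=\{y:|y-\theta_0|\leq2\ell\}$, and split $h=h_1+h_2$ with $h_1=h\mathbf{1}_{I'}$. Then $|v_h-v_{h_2}|\leq v_{h_1}$. By (\ref{CH}), Fubini's theorem and (\ref{phistar}),
\begin{equation}
\int_Iv_{h_1}^2\,d\lambda\leq C\int_{I'}\phi\,d\lambda\leq Cs^2\lambda(I). \label{near}
\end{equation}

If $I'=\TT$, then $h_2=0$. Otherwise put $K(x)=(1-e^{-ix})^{-1}$. For $0<r<1$ we have $\sum_{j\leq k}r^{k-j}e^{ijx}=e^{ikx}/(1-re^{-ix})$. Since $h_2$ vanishes in a neighborhood of $I$, letting $r\to1$ gives, for almost every $\theta\in I$,
\[
|\Pi_kh_2(\theta)|=\Big|\int_{\TT\setminus I'}K(\theta-y)\,e^{-iky}h(y)\,\lambda(dy)\Big| .
\]
For $\theta\in I$ and $y\notin I'$ we have $|\theta-y|\geq|\theta_0-y|/2$. Also $|K'(x)|\leq C|x|^{-2}$. Hence, for almost all $\theta,\theta'\in I$,
\[
\max_{1\leq k\leq n}\Big||\Pi_kh_2(\theta)|-|\Pi_kh_2(\theta')|\Big|\leq C\int_{\TT\setminus I'}\frac{\ell\,|h(y)|}{|y-\theta_0|^2}\,\lambda(dy).
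\]
We take norms in $\LL_2(\PP)$, use Minkowski's inequality, and split the integral into the regions $2^j\ell<|y-\theta_0|\leq2^{j+1}\ell$, $j\geq1$. By (\ref{phistar}), the mean of $\phi^{1/2}$ on any arc centered at $\theta_0$ is at most $2s$. Therefore
\begin{equation}
|v_{h_2}(\theta)-v_{h_2}(\theta')|\leq C\int_{\TT\setminus I'}\frac{\ell\,\phi(y)^{1/2}}{|y-\theta_0|^2}\,\lambda(dy)\leq Cs\sum_{j\geq1}2^{-j}. \label{far}
\end{equation}
Relations (\ref{near}) and (\ref{far}) prove (\ref{claim}).

By (\ref{onescale}), the mean of $v_h$ on $\TT$ is at most $C\|Y\|_2\leq Cs$. Now (\ref{expineq}) follows from (\ref{claim}) and Lemma \ref{JN}, after adjusting the constants. $\square$

\bigskip

\textbf{Proof of Theorem \ref{sufficient}.}

Since $\LL_2(\PP)$ is separable, $T$ has at most countably many eigenvalues. By Theorem \ref{criterion}, it suffices to verify (\ref{negl}) for almost every $\theta$. Denote
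\[
R_m=\E_{-k_m}X_0,\qquad\rho_m=\|R_m\|_2,\qquad Y_m=R_{m-1}-R_m .
\]
By (\ref{cond}) and (\ref{condense}), $\sum_m4^m\rho_m^2<\infty$. In particular $\sum_m\rho_m<\infty$. Put
\[
x_m(\theta)=V_{k_m}(Y_m,\theta),\qquad y_m(\theta)=\max_{n\leq k_{m+1}}V_n(R_m,\theta).
\]
Since $\|Y_m\|_2\leq\rho_{m-1}$, inequality (\ref{onescale}) gives $\int x_m\,d\lambda\leq C\rho_{m-1}$. So
\begin{equation}
\sum_mx_m(\theta)<\infty\quad\lambda\text{-a.e.} \label{xm}
\end{equation}

By (\ref{dyadic}), $y_m$ is at most $\sqrt2$ times the maximum of $V_{2^r}(R_m,\cdot)$ over $0\leq r\leq\log_2k_{m+1}=4^{2^m}$. Given $\epsilon>0$, apply Proposition \ref{expo} to $Y=R_m$, with $u=2^{m+1}/c_0$ and $s=\epsilon/u$. We obtain
\[
\lambda(y_m>\sqrt2\,\epsilon)\leq C\epsilon^{-2}4^m\rho_m^2+C\,(4e^{-2})^{2^m}.
\]
The right-hand side is summable in $m$. By the Borel--Cantelli lemma,
\begin{equation}
y_m(\theta)\to0\quad\lambda\text{-a.e.} \label{ym}
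\end{equation}

Fix $\theta$ satisfying (\ref{xm}) and (\ref{ym}), and fix $m$. For $n\geq k_{m+1}$, let $p>m$ be such that $k_p\leq n<k_{p+1}$. We have $R_m=Y_{m+1}+\dots+Y_p+R_p$ and $\E_{-k_j}Y_j=0$. By Lemma \ref{blocks},
\[
V_n(R_m,\theta)\leq8\sum_{j=m+1}^px_j(\theta)+y_p(\theta).
\]
Therefore $\limsup_nV_n(R_m,\theta)\leq8\sum_{j>m}x_j(\theta)$, which tends to $0$ as $m\to\infty$. $\square$

\bigskip

We turn to the examples. By (\ref{onescale}), for a given $n$ the maximum can be large only on a small set of frequencies. To reach most frequencies with a fixed variance, the same variables must produce a large maximum at many scales, on a different set of frequencies each time. We achieve this by taking tensor powers of one covariance matrix.

Matrices of size $q$ are indexed by $\{0,\dots,q-1\}$, and intervals of indices are intervals of integers. For a real symmetric matrix $A$ and an interval $I$ denote
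\[
\Phi_A(I,\theta)=\sum_{r,r'\in I}A_{r,r'}\,e^{i(r-r')\theta}.
\]
We write $\Phi_A(\theta)$ when $I$ is the whole index set. If $\zeta$ is a centered vector with covariance $A$, then $\Phi_A(I,\theta)=\E|\sum_{r\in I}e^{ir\theta}\zeta(r)|^2$. The next lemma is built on the coefficients $1/t$, as are the classical divergence examples of Fej\'er and Menshov.

\begin{lemma}
\label{matrix}Let $L\geq2$ be an integer, $q=7L^2$ and $I_0=(L^2,2L^2]$. There is a positive semidefinite real symmetric matrix $A$ of size $q$, with unit diagonal, such that
\begin{equation}
\Phi_A(\theta)=q\quad\text{for all }\theta \label{flat}
\end{equation}
and
\begin{equation}
\Phi_A(I_0,\theta)\geq c\,q(\log L)^2\quad\text{for }0\leq\theta\leq2\pi/q. \label{peak}
\end{equation}
\end{lemma}

\textbf{Proof.} Define $b\in\mathbb{R}^q$ by $b_{L^2+t}=L/t$ for $L\leq|t|\leq L^2$, the other coordinates being $0$. Then $|b_r|\leq1$. The partial sums of $\sum_{t\geq1}t^{-1}\sin t\theta$ are bounded by $2$ in absolute value, so $\hat b(\theta)=\sum_rb_re^{ir\theta}$ satisfies $|\hat b|\leq8L$.

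For $0\leq s<L^2$, let $b^{(s)}\in\mathbb{R}^q$ be $b$ shifted by $s$ places to the right. No nonzero coordinate is lost in these shifts. Put
\[
\Sigma=L^{-2}\sum_{s=0}^{L^2-1}b^{(s)}(b^{(s)})^\top,\qquad\Delta=bb^\top-\Sigma,\qquad A=\mathrm{Id}+\frac1{65}(\Delta-\diag\Delta).
\]
The diagonal entries of $A$ equal $1$. A shift changes neither $|\hat b|$ nor the Euclidean norm of $b$. Hence $\Phi_\Delta(\theta)=0$ for all $\theta$ and $\Delta$ has trace $0$, which gives (\ref{flat}).

By Parseval's identity, for $z\in\mathbb{R}^q$,
\[
z^\top\Sigma z=L^{-2}\sum_s\langle z,b^{(s)}\rangle^2\leq L^{-2}\sup_\theta|\hat b(\theta)|^2\,|z|^2\leq64|z|^2 .
\]
Also $\Delta_{r,r}\leq b_r^2\leq1$. It follows that
\[
A-\frac1{65}bb^\top=\mathrm{Id}-\frac1{65}(\Sigma+\diag\Delta)
\]
is positive semidefinite, and so is $A$. If $0\leq\theta\leq2\pi/q$ and $0\leq t\leq L^2$, then $\cos t\theta\geq1/2$. Thus
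\[
\Phi_A(I_0,\theta)\geq\frac{L^2}{65}\Big|\sum_{t=L}^{L^2}\frac{e^{it\theta}}t\Big|^2\geq\frac{L^2(\log L)^2}{260}.\qquad\square
\]

\begin{proposition}
\label{piece}Let $m\geq5$ and $1\leq H\leq2^m$ be integers, and let $\Lambda$ be an arc with $\lambda(\Lambda)=1/H$. There is a causal Bernoulli shift $(Z_k)$, with innovations $\varepsilon_s=(\eta_s,\zeta_s,\zeta_s')$, which has the following properties.

(a) Conditionally on $\eta=(\eta_s)_{s\in\mathbb{Z}}$, the process $(Z_k)$ is centered Gaussian with unit variances. If $H=1$, then $\E(Z_0Z_k)=0$ for all $k\geq1$.

(b) $\E(Z_k|\varepsilon_s,\,s\leq0)=0$ for $k\geq k_m$.

(c) For every $\theta\in\Lambda$, outside a set of measure at most $2^{-m}$, there is an integer $n\in[2^m,k_m]$ with the following property. On a $\sigma(\eta)$-measurable event of probability at least $1/3$, there is an interval $I\subset[1,n]$, determined by $\eta$, such that
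\begin{equation}
\E\Big(\Big|\sum_{k\in I}e^{ik\theta}Z_k\Big|^2\,\Big|\,\eta\Big)\geq c\,4^mHn. \label{large}
\end{equation}
\end{proposition}

\textbf{Proof.} Set
\[
L=2^{2^{m-3}},\qquad q=7L^2,\qquad J=q^2+1,\qquad N=Hq^J .
\]
Then $L\geq16$ and $q\geq2^m$. Also $N\leq k_m$, because
\[
\log_2N\leq m+(49L^4+1)\log_2(7L^2)\leq L^8=\log_2k_m .
\]

We first define a covariance matrix. Let $A$ be given by Lemma \ref{matrix}. Let $\varphi$ be the center of $\Lambda$, and let $B$ be the matrix of size $H$ with entries $B_{v,v'}=\cos((v-v')\varphi)$. It is positive semidefinite with unit diagonal. For $\theta\in\Lambda$ we have $|\theta-\varphi|\leq\pi/H$, and so
\begin{equation}
\Phi_B(\theta)\geq\frac12\Big|\sum_{v=0}^{H-1}e^{iv(\theta-\varphi)}\Big|^2\geq\frac{2H^2}{\pi^2}. \label{band}
\end{equation}
Each $t\in[0,N)$ has a unique expansion $t=v+H\sum_{j=0}^{J-1}t_jq^j$ with $0\leq v<H$ and $0\leq t_j<q$. Define
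\[
\Gamma_{t,t'}=B_{v,v'}\prod_{j=0}^{J-1}A_{t_j,t_j'} .
\]
As a tensor product, $\Gamma$ is positive semidefinite with unit diagonal.

Let $0\leq p\leq J-2$. Fix the digits $t_j$ with $j>p$, require $t_p\in I_0$, and leave $v$ and the digits $t_j$ with $j<p$ free. The resulting set $I$ is an interval, which we call an interval of level $p$. The sum defining $\Phi_\Gamma(I,\theta)$ factorizes. Each fixed digit contributes $1$ and, by (\ref{flat}), each free digit $t_j$ contributes $q$. Hence
\begin{equation}
\Phi_\Gamma(I,\theta)=\Phi_B(\theta)\,q^p\,\Phi_A(I_0,Hq^p\theta). \label{factor}
\end{equation}

If $\theta$ is uniform on $\Lambda$, then $H\theta/2\pi$ is uniform modulo $1$, and its digits in base $q$ are independent and uniform. So the events
\[
\{Hq^p\theta\in[0,2\pi/q)\bmod2\pi\},\qquad0\leq p\leq J-2,
\]
are independent, each with probability $1/q$. The set of $\theta\in\Lambda$ for which none of them occurs has measure at most $(1-1/q)^{q^2}\leq e^{-q}\leq2^{-m}$. For any other $\theta\in\Lambda$, choose such a $p$ and put $n=2Hq^{p+1}$. Then $2^m\leq n\leq N$. By (\ref{peak}), (\ref{band}) and (\ref{factor}), every interval $I$ of level $p$ satisfies
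\begin{equation}
\Phi_\Gamma(I,\theta)\geq cH^2q^{p+1}(\log L)^2\geq c\,4^mHn. \label{level}
\end{equation}

We now define the process. Let all the variables $\eta_s,\zeta_s,\zeta_s'$, $s\in\mathbb{Z}$, be independent. Here $\eta_s$ is Bernoulli with parameter $1/N$, the vector $\zeta_s=(\zeta_s(t))_{0\leq t<N}$ is centered Gaussian with covariance $\Gamma$, and $\zeta_s'$ is standard normal. Call $s$ a \emph{marker} if $\eta_s=1$ and $\eta_{s-1}=\dots=\eta_{s-N+1}=0$. Two markers are at distance at least $N$, and a given site is a marker with probability
\[
\mu=N^{-1}(1-1/N)^{N-1}\geq1/(eN).
\]
Put $Z_k=\zeta_s(k-s)$ if there is a marker $s$ with $s\leq k<s+N$, and $Z_k=\zeta_k'$ otherwise. This is a causal Bernoulli shift, and the first part of (a) is clear.

For $k\geq1$ we have $\E(Z_0Z_k)=\mu\sum_t\Gamma_{t,t+k}$, the sum being over $0\leq t<N-k$. If $H=1$, then $\Phi_\Gamma(\theta)=N$ for all $\theta$ by (\ref{flat}), so these sums vanish. This completes (a).

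If $k\geq N$, then $Z_k$ is either $\zeta_k'$ or a coordinate of some $\zeta_s$ with $s\geq1$, and the choice depends only on $\eta$. So $Z_k$ is centered given $\eta$ and $(\varepsilon_s)_{s\leq0}$. This proves (b).

For (c), let $\theta$, $p$ and $n$ be as above. Consider the event that $-s$ is a marker for some $s$ with $0\leq s<N-N/q$. There is at most one such $s$, so the event has probability $\mu(N-N/q)\geq(1-1/q)/e>1/3$. On this event let $z$ be the smallest multiple of $n/2$ which is greater than $s$. Since $n/2$ divides $N/q$, we have $z\leq N-N/q$, and hence $[z,z+n/2)\subset[0,N)$. This interval consists of all $t$ with prescribed digits $t_j$, $j>p$. It therefore contains an interval $I_1$ of level $p$. Then $I=I_1-s$ is contained in $[1,n]$, and $Z_k=\zeta_{-s}(k+s)$ for $k\in I$. The left-hand side of (\ref{large}) equals $\Phi_\Gamma(I_1,\theta)$, and (\ref{level}) applies. $\square$

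\bigskip

\textbf{Proof of Theorem \ref{necessary}.}

We add up independent processes living on very different scales, a device familiar from Herrndorf (1983). Let $\mathcal{M}$ be a set of integers $m\geq5$. For $m\in\mathcal{M}$, let $Z^{(m)}$ be independent processes given by Proposition \ref{piece}, with parameters $H_m$ and $\Lambda_m$. Given positive numbers $\tau_m$ with $\sum\tau_m^2<\infty$, put
\begin{equation}
X_k=\sum_{m\in\mathcal{M}}\tau_mZ_k^{(m)}. \label{sum}
\end{equation}
The series converges almost surely and in $\LL_2$. It defines a causal Bernoulli shift, whose innovation at time $s$ collects those of all the $Z^{(m)}$. Let $\mathcal{G}$ be generated by all the sequences $\eta^{(m)}$. Given $\mathcal{G}$, the process $(X_k)$ is centered Gaussian with constant variance $\sum\tau_m^2$. In particular $X_0$ is normal. By (b) and independence,
\begin{equation}
\|\E_0X_k\|_2^2\leq\sum_{m\in\mathcal{M}:\ k_m>k}\tau_m^2. \label{rate}
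\end{equation}

Let $\Lambda_m'$ be the set of frequencies in $\Lambda_m$ for which (c) holds. Take $\theta\in\Lambda_m'$ and the corresponding $n$. On the event in (c), the sum $\sum_{k\in I}e^{ik\theta}X_k$ has second moment at least $c\tau_m^24^mH_mn$ given $\mathcal{G}$, because the components in (\ref{sum}) are conditionally independent and centered. Its real and imaginary parts are conditionally centered normal, and one of them carries at least half of this moment. A centered normal variable exceeds half of its standard deviation, in absolute value, with probability more than $1/2$. Since $|\sum_{k\in I}e^{ik\theta}X_k|\leq2\max_{k\leq n}|S_k(\theta)|$, we conclude that
\begin{equation}
\PP\Big(\max_{1\leq k\leq n}|S_k(\theta)|^2\geq c\,\tau_m^24^mH_m\,n\Big)\geq\frac16. \label{lower}
\end{equation}

It remains to choose the parameters. Let $u_m=\min(4^{-m},a_{k_m}^2)$. This sequence is nonincreasing and tends to $0$. By (\ref{div}) and (\ref{condense}), $\sum_m4^mu_m=\infty$. Put
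\[
\tau_m^2=u_m-u_{m+1},\qquad w_m=4^m\tau_m^2,\qquad\gamma_m=1+\sum_{j\leq m}w_j .
\]
Since
\[
\sum_m4^mu_m=\sum_j\tau_j^2\sum_{m\leq j}4^m\leq\frac43\sum_jw_j,
\]
we have $\gamma_m\to\infty$. By the Abel--Dini theorem, $\sum_mw_m/\gamma_m=\infty$. Take
\[
\mathcal{M}=\{m\geq5:\ w_m/\gamma_m\geq2^{-m}\},\qquad H_m=\lceil\gamma_m/w_m\rceil .
\]
For $m\in\mathcal{M}$ we have $H_m\leq2^m$ and $H_m\leq2\gamma_m/w_m$. The terms $w_m/\gamma_m$ with $m\notin\mathcal{M}$ have a finite sum, so $\sum_{m\in\mathcal{M}}1/H_m=\infty$.

Place the arcs $\Lambda_m$, $m\in\mathcal{M}$, end to end around the circle. Every $\theta$ belongs to infinitely many of them. Since $\lambda(\Lambda_m\setminus\Lambda_m')\leq2^{-m}$, almost every $\theta$ belongs to infinitely many $\Lambda_m'$. For each such $m$, (\ref{lower}) provides an $n$ with
\[
\PP\Big(n^{-1}\max_{1\leq k\leq n}|S_k(\theta)|^2\geq c\gamma_m\Big)\geq\frac16 .
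\]
As $\gamma_m\to\infty$, tightness fails. The supremum norm is continuous on the Skorohod space, so (\ref{FCLT}) fails too.

Finally, let $k\geq1$, and let $m$ be the least index with $k_m>k$. By (\ref{rate}), $\|\E_0X_k\|_2^2\leq u_m\leq a_{k_m}^2\leq a_k^2$. $\square$

\bigskip

\textbf{Proof of Theorem \ref{growth}.}

(i) For a real $Y\in\LL_2(\PP)$ let $\psi(Y,\theta)=\limsup_nV_n(Y,\theta)/\log\log n$. Apply (\ref{expineq}) with $n=2^r$ and $u=(2/c_0)\log r$. By the Borel--Cantelli lemma and (\ref{dyadic}), $\psi(Y,\theta)\leq3s/c_0$ for almost every $\theta\in G$. Thus
\[
\lambda\big(\psi(Y,\cdot)>3s/c_0\big)\leq C\|Y\|_2^2/s^2,\qquad s>0 .
\]
By Lemma \ref{blocks}, $V_n(X_0-\E_{-l}X_0,\theta)$ is bounded in $n$. So $\psi(X_0,\cdot)=\psi(\E_{-l}X_0,\cdot)$ for every $l$. We take $Y=\E_{-l}X_0$, let $l\to\infty$ and then let $s\to0$. This gives $\psi(X_0,\cdot)=0$ almost everywhere.

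(ii) Choose $5\leq m_1<m_2<\dots$ such that $\delta_n\leq2^{-j}$ for all $n\geq2^{m_j}$. In (\ref{sum}) take $\mathcal{M}=\{m_j:j\geq1\}$, $\tau_{m_j}^2=2^{-j}$, $H_{m_j}=1$ and $\Lambda_{m_j}=\TT$. By (a), the $X_k$ are standard normal and uncorrelated. Almost every $\theta$ belongs to $\Lambda_{m_j}'$ for all large $j$. The corresponding $n$ lies in $[2^{m_j},k_{m_j}]$, so $\delta_n\log\log n\leq2^{m_j-j}$. By (\ref{lower}),
\[
\PP\Big(\max_{1\leq k\leq n}|S_k(\theta)|^2\geq c\,2^j\,\delta_n^2\,n(\log\log n)^2\Big)\geq\frac16,
\]
and the result follows. $\square$

\bigskip

\textbf{Proof of Corollary \ref{proj}.}

For a regular sequence, $\|Q^kf\|_2^2=\sum_{l\geq k}\|P_0X_l\|_2^2$. Since
\[
\sum_{3\leq k\leq l}\frac{\log\log k}{k\log k}\sim\frac12(\log\log l)^2,
\]
a change in the order of summation shows that (\ref{condproj}) is equivalent to (\ref{cond}).

For a function of a linear process, let $X_k'$ be obtained from $X_k$ by replacing $\varepsilon_0$ with an independent copy. Then $P_0X_k=\E_0(X_k-X_k')$. So $\|P_0X_k\|_2$ is at most $\sqrt2\,|\beta_k|\,\|\varepsilon_0\|_2$ times the Lipschitz constant, and (\ref{condproj}) holds. $\square$

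\bigskip

\textbf{Proof of Corollary \ref{mixing}.}

Let $Y=\E_0X_k$, and let $\kappa_Y$ be defined from $Y$ as $\kappa$ was from $X_0$. By the covariance inequality of Rio (2000, Theorem 1.1) and the Cauchy--Schwarz inequality,
\[
\|Y\|_2^2=\operatorname{cov}(X_k,Y)\leq4\int_0^{\alpha_k}\kappa\,\kappa_Y\,du\leq4\|Y\|_2\Big(\int_0^{\alpha_k}\kappa^2\,du\Big)^{1/2}.
\]
Hence $\|Q^kf\|_2^2\leq16\int_0^{\alpha_k}\kappa^2\,du$, and Theorem \ref{sufficient} applies. For bounded variables the integral is at most $\alpha_k\|X_0\|_\infty^2$. $\square$

\end{document}
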